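\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hH}{\hat{H}}
\newcommand{\hL}{\hat{L}}
\newcommand{\rate}{\mathsf{r}_n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Saturation and General Regularization beyond Least Squares]{Saturation of gradient descent and optimal rates with general regularization beyond least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

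\begin{abstract}
For least squares in a Hilbert space, early-stopped gradient descent is minimax optimal under every H\"older source condition, whereas Tikhonov regularization saturates at smoothness $s=\frac12$. We determine what happens for self-concordant losses such as the logistic loss. Gradient descent is optimal for $s\le\frac12$ and saturates exactly there, even with variable steps, momentum and oracle stopping. Iterated Tikhonov regularization saturates exactly at $s=\frac32$, which disproves a theorem of Beugnot, Mairal and Rudi. Saturation can nevertheless be removed: $\lceil s\rceil$ Newton steps, each regularized by a general spectral filter, attain the minimax prediction and estimation rates for every $s>0$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Regression with functional or kernel covariates often calls for a loss other than the square, most commonly because the response is binary. Formally, let $X$ be a random element of a separable Hilbert space $\cH$, let $Y$ be a response, and let $\ell(y,z)$ be convex in $z$. The target is
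\begin{equation}\label{model}
\theta^*\in\arg\min_{\theta\in\cH}L(\theta),\qquad L(\theta):=\E\,\ell(Y,\ip{X}{\theta}),
\end{equation}
and it is to be estimated from i.i.d.\ copies $(X_1,Y_1),\dots,(X_n,Y_n)$ of $(X,Y)$. An estimator $\hat\theta$ is judged by its prediction error $\cE(\hat\theta):=L(\hat\theta)-L(\theta^*)$ and its estimation error $\|\hat\theta-\theta^*\|^2$. Kernel logistic regression is the case where $X$ is a feature vector. Generalized functional linear regression \cite{MS05} with slope in a reproducing kernel Hilbert space is the case $X=T^{1/2}Z$, where $Z$ is the observed curve and $T$ is the integral operator of the kernel.

The difficulty of \eqref{model} is described by the Hessian $H:=\nabla^2L(\theta^*)$, through a source condition $\theta^*=H^sh$ and a decay rate $j^{-b}$ for the eigenvalues of $H$. For the square loss, the minimax prediction rate is
\begin{equation}\label{rate}
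\rate(s):=n^{-\frac{b(2s+1)}{1+b+2sb}} .
\end{equation}
Tikhonov regularization attains it for $s\le\frac12$ \cite{CD07} and does not improve beyond that point \cite{LZL23}. This is called saturation. A spectral filter of qualification $\nu$ attains \eqref{rate} for $s\le\nu-\frac12$ \cite{BPR07,BM18}, and Gupta, Sivananthan and Sriperumbudur \cite{GSS24} proved this for functional linear regression. Gradient descent is a filter of infinite qualification \cite{YRC07}, so it never saturates. This is a central reason for regarding early stopping as superior to ridge regularization \cite{WBKLY26}.

For other losses the normal equation is nonlinear and the theory of filters does not apply. Marteau-Ferey, Ostrovskii, Bach and Rudi \cite{MOBR19} showed that Tikhonov regularization attains \eqref{rate} for self-concordant losses when $s\le\frac12$, and raised the possibility that other regularization techniques remove this limit. Beugnot, Mairal and Rudi \cite{BMR21} stated that iterated Tikhonov regularization removes it for every $s$. We shall see that this is false for $s>\frac32$. For gradient descent, the known fast rates under polynomial eigenvalue decay are of order $\rate(0)$ and do not improve with $s$ \cite{WYW19,WBTY25}; see also \cite{PZTT25}. Wu, Bartlett, Telgarsky and Yu \cite{WBTY25}, working with Gaussian covariates, leave open the true bias--variance trade-off of early stopping in logistic regression.

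Three questions therefore arise for non-quadratic losses: (i) whether any estimator attains \eqref{rate} for all $s$, (ii) what the rate of early-stopped gradient descent is under a source condition, and (iii) how far iterating the Tikhonov step really goes. We answer all three for bounded covariates.

Our starting point is the device by which \cite{GSS24} reach arbitrary smoothness. They split a power of the regularized operator into an integer and a fractional part, and telescope the integer part against the empirical operator. This argument is algebraic. It therefore applies when the empirical operator is replaced by the Hessian at a preliminary estimator, however that estimator depends on the data. The error of the preliminary estimator then enters multiplied by the regularization parameter, and so it can be removed by iteration.

\subsection{Contributions}
\emph{(i)} Theorem~\ref{thm:newton} shows that $\lceil s\rceil$ Newton steps, regularized by any filter of qualification at least $s+\frac12$, attain the minimax prediction and estimation rates. This holds for every $s>0$ and needs no sample splitting.\vspace{1.5mm}

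\emph{(ii)} Theorem~\ref{thm:gd} shows that the last iterate of early-stopped gradient descent is minimax optimal for $0<s\le\frac12$. No smallness condition on $\theta^*$ is imposed.\vspace{1.5mm}

\emph{(iii)} Theorem~\ref{thm:gdlow} shows that this range cannot be enlarged. In well-specified logistic models for which $\theta^*$ is an eigenvector of both the Hessian and the covariance, no iterate has error of smaller order than $\rate(\frac12)$. The bound holds simultaneously over stopping times and over a large class of step-size and momentum schedules.\vspace{1.5mm}

\emph{(iv)} Theorems~\ref{thm:it} and \ref{thm:itlow} show that iterated Tikhonov regularization saturates exactly at $s=\frac32$, whatever the number of iterations. Table~\ref{table} summarizes the results.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|}
\hline
Method & Square loss & Logistic loss, earlier work & Logistic loss, this paper\\
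\hline
Tikhonov & $s\wedge\frac12$ & $s\wedge\frac12$ \cite{MOBR19} & ---\\
Gradient descent & $s$ & $0$ \cite{WYW19,WBTY25} & $s\wedge\frac12$, sharp\\
Iterated Tikhonov & $s$ & $s$ claimed in \cite{BMR21} & $s\wedge\frac32$, sharp\\
Filtered Newton & $s$ & --- & $s$, minimax\\
\hline
\end{tabular}
\vspace{2mm}
\caption{The exponent $r$ in the prediction rate $\rate(r)$ under a source condition of order $s$. In the last two rows, the number of iterations and the qualification are at least $s+\frac12$.}
\label{table}
\end{table}

\subsection{Organization}
Section~\ref{sec:prelim} defines the estimators. Section~\ref{sec:main} contains the assumptions and upper bounds, and Section~\ref{sec:lower} the minimax and saturation lower bounds. Section~\ref{sec:compare} compares the results with least squares and with \cite{BMR21}. Proofs are in Section~\ref{sec:proofs}, and auxiliary lemmas in Appendix~\ref{sec:app}.

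\subsection{Notations}
We write $\|\cdot\|$ for the norm of $\cH$ and for the operator norm, $\preceq$ for the order on self-adjoint operators, and $G_\lambda:=G+\lambda I$ for a positive operator $G$. Primes on $\ell$ are derivatives in the second argument. The logistic function is $\psi(z):=1/(1+e^{-z})$, and $a\wedge a':=\min\{a,a'\}$. The symbols $\lesssim$, $\gtrsim$, $\asymp$ and the letter $C$ involve constants that depend only on the parameters in the assumptions, the filter constant $A$, the number $m$ in Theorem~\ref{thm:it}, and the confidence level $\delta$. For a random variable $V_n$, we write $V_n\lesssim_p a_n$ if for every $\delta\in(0,1)$ there are such constants $C$ and $n_0$ with $\mathbb P(V_n\le Ca_n)\ge1-\delta$ for $n\ge n_0$. All upper bounds are thus uniform over the distributions that satisfy the assumptions.

\section{Preliminaries}\label{sec:prelim}
Define the empirical risk and its Hessian by
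\[
\hL(\theta):=\frac1n\sum_{i=1}^n\ell(Y_i,\ip{X_i}{\theta}),\qquad
\hH(\theta):=\frac1n\sum_{i=1}^n\ell''(Y_i,\ip{X_i}{\theta})\,X_i\otimes X_i .
\]
The population Hessian is $H=\E[\ell''(Y,\ip{X}{\theta^*})X\otimes X]$, and its effective dimension is $\cN(\lambda):=\operatorname{tr}(HH_\lambda^{-1})$.

\emph{Gradient descent} with steps $\eta_t\ge0$ is the recursion
\begin{equation}\label{gd}
\theta^{\rm GD}_0=0,\qquad\theta^{\rm GD}_{t+1}=\theta^{\rm GD}_t-\eta_t\nabla\hL(\theta^{\rm GD}_t).
\end{equation}
\emph{Iterated Tikhonov regularization} with parameter $\lambda>0$ is the recursion
\begin{equation}\label{it}
\theta^{\rm IT}_0=0,\qquad
\theta^{\rm IT}_{k}=\arg\min_{\theta\in\cH}\Big\{\hL(\theta)+\frac\lambda2\|\theta-\theta^{\rm IT}_{k-1}\|^2\Big\}.
\end{equation}
Its first iterate is the Tikhonov estimator.

A \emph{filter of qualification at least $\nu$} is a family of Borel functions $g_\lambda:[0,1]\to\mathbb R$, $0<\lambda\le1$, such that, with $r_\lambda(x):=1-xg_\lambda(x)$ and some constant $A$,
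\begin{equation}\label{filter}
(x+\lambda)|g_\lambda(x)|\le A,\qquad(x+\lambda)^\nu|r_\lambda(x)|\le A\lambda^\nu,\qquad0\le x\le1 .
\end{equation}
The Tikhonov filter has $\nu=1$. Spectral cut-off and the Landweber filter $g_\lambda(x)=\sum_{k<\lceil1/\lambda\rceil}(1-x)^k$ satisfy \eqref{filter} for every $\nu$.

The \emph{filtered Newton method} starts at the Tikhonov estimator and keeps $\lambda$ fixed:
\begin{equation}\label{newton}
\theta^{\rm N}_0=\theta^{\rm IT}_1,\qquad
\theta^{\rm N}_{k+1}=g_\lambda\big(\hH(\theta^{\rm N}_k)\big)\Big(\hH(\theta^{\rm N}_k)\,\theta^{\rm N}_k-\nabla\hL(\theta^{\rm N}_k)\Big).
\end{equation}
Each step solves the weighted least squares problem of Newton's method with the filter $g_\lambda$. The filter acts on the whole new iterate, not on the increment. For the square loss, every iterate after the initial one is the usual spectral estimator. Iterations of this form are known in nonlinear inverse problems as iteratively regularized Gauss--Newton methods \cite{Bak92,Kal97,BHM09}. What is new here is their analysis for the learning problem \eqref{model}.

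\section{Main Results}\label{sec:main}
We work under the following conditions.

\begin{assumption}\label{as:loss}
$\|X\|\le1$ almost surely, $L$ is finite and has a minimizer $\theta^*$, and $\ell(y,\cdot)$ is three times continuously differentiable with $0\le\ell''\le1$ and $|\ell'''|\le\ell''$.
\end{assumption}
\begin{assumption}\label{as:noise}
$\E[\ell'(Y,\ip{X}{\theta^*})^2X\otimes X]\preceq\sigma^2H$ for some $\sigma>0$.
\end{assumption}
\begin{assumption}\label{as:source}
$\theta^*=H^sh$ for some $s>0$ and $\|h\|\le R$.
\end{assumption}
\begin{assumption}\label{as:cap}
$\cN(\lambda)\le Q\lambda^{-1/b}$ for $0<\lambda\le1$, where $b>1$.
\end{assumption}

Assumption~\ref{as:loss} is the self-concordance condition of Bach \cite{Bach10}, with constants normalized by rescaling. It covers the square loss, the logistic loss $\ell(y,z)=\log(1+e^z)-yz$, and smooth Huber-type losses. It implies $\|H\|\le1$ and $\hH(\theta)\preceq I$. Assumption~\ref{as:noise} holds with $\sigma=1$ in a well-specified logistic model, and with $\sigma^2=1/\psi'(R)$ in a misspecified one. Assumptions~\ref{as:source} and \ref{as:cap} are the source and capacity conditions of \cite{MOBR19,BMR21}. Throughout this section,
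\begin{equation}\label{lambda}
\lambda=n^{-\frac{b}{1+b+2sb}},\qquad\text{so that}\qquad\lambda^{2s+1}=\rate(s)=\frac{\lambda^{-1/b}}{n}.
\end{equation}

\subsection{General regularization}
The first result, proved in Section~\ref{p:newton}, recovers the full least squares range of smoothness.

\begin{theorem}[Filtered Newton method]\label{thm:newton}
Let Assumptions~\ref{as:loss}--\ref{as:cap} hold, and let the filter have qualification at least $s+\frac12$. Then
\[
\sup_{k\ge\lceil s\rceil}\cE(\theta^{\rm N}_k)\lesssim_pn^{-\frac{b(2s+1)}{1+b+2sb}},\qquad
\sup_{k\ge\lceil s\rceil}\|\theta^{\rm N}_k-\theta^*\|^2\lesssim_pn^{-\frac{2sb}{1+b+2sb}} .
\]
\end{theorem}

\begin{remark}
Additional Newton steps do no harm, so their number need not be tuned. With the Landweber filter, each step is gradient descent on a quadratic model of $\hL$, restarted at the origin.
\end{remark}

\subsection{Gradient descent and iterated Tikhonov regularization}
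The next two results are proved in Sections~\ref{p:gd} and \ref{p:it}.

\begin{theorem}[Gradient descent]\label{thm:gd}
Let Assumptions~\ref{as:loss}--\ref{as:cap} hold with $0<s\le\frac12$. For $\eta_t\equiv1$ and $T=\lceil1/\lambda\rceil$,
\[
\cE(\theta^{\rm GD}_T)\lesssim_pn^{-\frac{b(2s+1)}{1+b+2sb}},\qquad\|\theta^{\rm GD}_T-\theta^*\|^2\lesssim_pn^{-\frac{2sb}{1+b+2sb}} .
\]
\end{theorem}

\begin{remark}
A fixed step $\eta\le1$ is covered by replacing $\ell$ with $\eta\ell$. The last step of the proof follows the analysis of the nonlinear Landweber iteration by Hanke, Neubauer and Scherzer \cite{HNS95}, whose rates require a small source element. Lemma~\ref{lem:decay} removes the need for smallness. We have not tried to optimize the dependence of the constants on $R$.
\end{remark}

\begin{theorem}[Iterated Tikhonov]\label{thm:it}
Let Assumptions~\ref{as:loss}--\ref{as:cap} hold with $0<s\le\frac32$, and fix an integer $m\ge s+\frac12$. Then
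\[
\cE(\theta^{\rm IT}_m)\lesssim_pn^{-\frac{b(2s+1)}{1+b+2sb}},\qquad\|\theta^{\rm IT}_m-\theta^*\|^2\lesssim_pn^{-\frac{2sb}{1+b+2sb}} .
\]
\end{theorem}

The prediction bound in Theorem~\ref{thm:it} is the part of \cite[Theorem 1]{BMR21} that survives. We prove it independently, for the reason given in Section~\ref{sec:compare}.

\section{Lower Bounds}\label{sec:lower}
In this section $\ell$ is the logistic loss and the model is well specified, that is, $Y\in\{0,1\}$ and $\mathbb P(Y=1\mid X)=\psi(\ip{X}{\theta^*})$. Let $\cH$ be infinite dimensional. Denote by $\mathcal P(s,b)$ the set of such distributions that satisfy Assumptions~\ref{as:loss}--\ref{as:cap}, where $R$ and $Q$ are fixed and sufficiently large in terms of $s$ and $b$.

The minimax bound follows from a standard argument, given in Section~\ref{p:minimax}.

\begin{theorem}[Lower bound--All estimators]\label{thm:minimax}
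For every $s>0$ and $\delta\in(0,1)$ there is $c>0$ such that, for all large $n$,
\[
\inf_{\hat\theta}\sup_{P\in\mathcal P(s,b)}P\big\{\cE(\hat\theta)\ge c\,\rate(s)\big\}\ge1-\delta,\qquad
\inf_{\hat\theta}\sup_{P\in\mathcal P(s,b)}P\Big\{\|\hat\theta-\theta^*\|^2\ge c\,n^{-\frac{2sb}{1+b+2sb}}\Big\}\ge1-\delta .
\]
\end{theorem}

We turn to saturation. A \emph{gradient scheme} is a sequence of the form
\begin{equation}\label{scheme}
\theta_0=0,\qquad\theta_t=-\sum_{k<t}\eta_{t,k}\nabla\hL(\theta_k),\qquad0\le\eta_{t,k}\le\eta_{t+1,k},
\end{equation}
and the \emph{total step} of $\theta_T$ is $\sum_{k<T}\eta_{T,k}$. Gradient descent, the heavy ball method and Nesterov's method are of this form for any nonnegative steps and momentum coefficients. Let $\mathcal G_n$ be the random set consisting of
\begin{itemize}
\item all iterates of all gradient schemes with total step at most $n$, and
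\item all iterates of \eqref{gd} with steps $\eta_t\in[0,n]$, after any number of iterations.
\end{itemize}
Let $\mathcal I_n$ be the set of all iterates $\theta^{\rm IT}_m$ with $m\ge1$ and $\lambda>0$. A lower bound over these sets applies to every tuning rule that stays within them, including one that knows the distribution.

The hard distributions form a family $\mathcal F_b$ of logistic models, constructed in Section~\ref{p:sat}. For all its members, $\|X\|\le1$ and $\cN(\lambda)\asymp\lambda^{-1/b}$ on $(0,1]$. Moreover, they share the same $\theta^*$, which is an eigenvector of both $H$ and $\E[X\otimes X]$ with fixed positive eigenvalues. Hence $\mathcal F_b\subset\mathcal P(s,b)$ for every $s>0$. In the next two theorems, $c>0$ depends only on $b$.

\begin{theorem}[Lower bound--Gradient schemes]\label{thm:gdlow}
Let $b>1$.
\begin{enumerate}
\item[(a)] There are $P_n\in\mathcal F_b$ such that, with $P_n$-probability tending to one,
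\[\inf_{\theta\in\mathcal G_n}\cE(\theta)\ge c\,n^{-\frac{2b}{2b+1}}=c\,\rate(\tfrac12).\]
\item[(b)] There is a single $P\in\mathcal F_b$ such that, with $P$-probability tending to one,
\[\inf_{\theta\in\mathcal G_n}\cE(\theta)\ge c\,n^{-\frac{2b}{2b+1}}(\log n)^{-\frac{2}{2b+1}} .\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Lower bound--Iterated Tikhonov]\label{thm:itlow}
Let $b>1$.
\begin{enumerate}
\item[(a)] There are $P_n\in\mathcal F_b$ such that, with $P_n$-probability tending to one,
\[\inf_{\theta\in\mathcal I_n}\cE(\theta)\ge c\,n^{-\frac{4b}{4b+1}}=c\,\rate(\tfrac32).\]
\item[(b)] For the distribution $P$ of Theorem~\ref{thm:gdlow}(b), with probability tending to one,
\[\inf_{\theta\in\mathcal I_n}\cE(\theta)\ge c\,n^{-\frac{4b}{4b+1}}(\log n)^{-\frac{2}{4b+1}} .\]
\end{enumerate}
\end{theorem}

Since $\|H\|\le1$, the classes $\mathcal P(s,b)$ decrease as $s$ grows. Combining the upper and lower bounds therefore gives the following.

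\begin{corollary}
For every $s>0$ and $b>1$, the best worst-case prediction rate over $\mathcal P(s,b)$ is $\rate(s)$ among all estimators, $\rate(s\wedge\frac12)$ among estimators with values in $\mathcal G_n$, and $\rate(s\wedge\frac32)$ among estimators with values in $\mathcal I_n$.
\end{corollary}

\section{Comparison to Least Squares and to Earlier Work}\label{sec:compare}
Consider the distribution $P$ of Theorem~\ref{thm:gdlow}(b). For every $\epsilon>0$, the filtered Newton method can be tuned to have prediction error $O_p(n^{-1+\epsilon})$ under $P$. The same is true of gradient descent for the square loss with the same $X$ and $\theta^*$ and with responses $\ip{X}{\theta^*}$ plus independent noise. This follows from Theorem~\ref{thm:newton} with the Landweber filter. The saturation is therefore caused by the nonlinearity of the loss, and not by the choice of operator in the source condition.

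The mechanism can be described informally. At an iterate with error $v$, the gradient differs from its linearization at $\theta^*$ by a term that is quadratic in $v$. This term lies in the range of $\hH(\theta^*)^{1/2}$ but has no further smoothness.
\begin{itemize}
\item Gradient descent passes through points where $v$ is of order one. It thereby acquires an error of order one and of smoothness $\frac12$, however smooth $\theta^*$ is.
\item The first Tikhonov step jumps to within $\lambda$ of a smooth $\theta^*$. The acquired error has size $\lambda^2$, which equals $\lambda^{s+1/2}$ at $s=\frac32$. Later steps cannot remove it without increasing the variance.
\item The iteration \eqref{newton} uses the previous iterate only as a point of linearization, so earlier errors are not carried along.
\end{itemize}

Theorem 1 of \cite{BMR21} asserts that $\cE(\theta^{\rm IT}_m)=O_p(\rate(s))$ for a suitable $\lambda$ whenever $m\ge s+\frac12$, with constants that may depend on the distribution. The distribution $P$ satisfies the hypotheses of that theorem for every $s$; in particular, its degrees of freedom in the sense of \cite{BMR21} equal $\cN(\lambda)$. Theorem~\ref{thm:itlow}(b) thus contradicts the assertion for every $s>\frac32$.

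The error can be located in the lemma of \cite{BMR21} entitled ``Stacking operator on gradient bounds''. Write $L_\lambda=L+\frac\lambda2\|\cdot\|^2$. For an operator $B$ commuting with $H$, that lemma bounds $\|H_\lambda^{1/2}B(\theta-\theta^*)\|$ by a finite multiple of $\|H_\lambda^{-1/2}B(\nabla L_\lambda(\theta)-\nabla L_\lambda(\theta^*))\|$. In the notation of Section~\ref{p:sat}, let $B$ be the projection onto $\chi_l$ and let $\theta$ minimize $L_\lambda$. The second norm is $\lambda\|H_\lambda^{-1/2}B\theta^*\|=0$. If the first were zero, the first-order condition along $\chi_l$ would give $F(\alpha(\theta))=0$, and so $\alpha(\theta)=\gamma$. This is impossible because $\|\theta\|<\|\theta^*\|$.

Our results concern bounded covariates and an a priori choice of $\lambda$. They do not cover the Gaussian design of \cite{WBTY25}, the fourth moment condition of \cite{GSS24}, or stochastic gradient methods.

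\section{Proofs}\label{sec:proofs}
Put $\hH:=\hH(\theta^*)$ and $\xi:=\nabla\hL(\theta^*)$. For $v\in\cH$, define
\[
M(v):=\int_0^1\hH(\theta^*+\tau v)\,d\tau,\qquad W(v):=(M(v)-\hH)v,\qquad|v|_\lambda:=\|\hH_\lambda^{1/2}v\|.
\]
Then $\|v\|\le\lambda^{-1/2}|v|_\lambda$ and
\begin{equation}\label{grad}
\nabla\hL(\theta^*+v)=\xi+M(v)v=\xi+\hH v+W(v).
\end{equation}

In Sections~\ref{p:newton}--\ref{p:it}, $\lambda$ is given by \eqref{lambda} and we argue deterministically on the event of Lemma~\ref{lem:conc}. As $s>0$, we may take $n$ so large that $\|H_\lambda^{-1/2}(\hH-H)\|\le\sqrt\lambda/4$. Lemma~\ref{lem:filter}(a) with $G=\hH$ then yields
\begin{equation}\label{basic}
\|\hH_\lambda^{-1/2}\xi\|\lesssim\lambda^{s+\frac12},\qquad
\theta^*=\hH_\lambda^qh_q\ \text{ with }\ \|h_q\|\le2R\quad(0\le q\le s\wedge1).
\end{equation}
By Lemmas~\ref{lem:sc}(c) and \ref{lem:filter}(a), both conclusions of each upper bound follow once the error $v$ of the estimator is shown to satisfy
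\begin{equation}\label{goal}
|v|_\lambda\lesssim\lambda^{s+\frac12}.
\end{equation}
Finally, \eqref{basic} with $q=s\wedge\frac12$ gives $\|\hH_\lambda^{-1/2}(\lambda\theta^*+\xi)\|\lesssim\lambda^{q+1/2}=o(\sqrt\lambda)$. Lemma~\ref{lem:prox} therefore shows that
\begin{equation}\label{tik}
|\theta^{\rm IT}_1-\theta^*|_\lambda\lesssim\lambda^{(s\wedge\frac12)+\frac12}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:newton}}\label{p:newton}
Let $v_k=\theta^{\rm N}_k-\theta^*$, $\rho_k=|v_k|_\lambda$ and $G=\hH(\theta^{\rm N}_k)$. Suppose that $\rho_k\le\sqrt\lambda/24$, so that $\|v_k\|\le1$. By Lemmas~\ref{lem:sc}(b) and \ref{lem:conc},
\[
\Delta:=\|H_\lambda^{-1/2}(G-H)\|\le\|H_\lambda^{-1/2}(\hH-H)\|+6\rho_k\le\frac{\sqrt\lambda}2,\qquad\Delta\lesssim\lambda^{s+\frac12}+\rho_k .
\]
By Lemma~\ref{lem:filter}(a), the operators $G_\lambda$, $H_\lambda$ and $\hH_\lambda$ define equivalent norms, and so do their inverses. From \eqref{newton} and \eqref{grad},
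\[
v_{k+1}=-\underbrace{r_\lambda(G)\theta^*}_{\textit{Term-1}}+\underbrace{g_\lambda(G)\big((G-M(v_k))v_k-\xi\big)}_{\textit{Term-2}} .
\]

\noindent\textit{Bounding Term-1:} Lemma~\ref{lem:filter}(b) gives
\[|r_\lambda(G)\theta^*|_\lambda\lesssim\lambda^{s+\frac12}+\lambda\Delta\lesssim\lambda^{s+\frac12}+\lambda\rho_k.\]

\noindent\textit{Bounding Term-2:} We have $\|G_\lambda^{1/2}g_\lambda(G)G_\lambda^{1/2}\|\le A$. Write $G-M(v_k)=(G-\hH)-(M(v_k)-\hH)$ and apply Lemma~\ref{lem:sc}(b) to each part. With \eqref{basic}, this bounds the $|\cdot|_\lambda$-norm of Term-2 by a constant times $\|v_k\|\rho_k+\lambda^{s+1/2}$.\vspace{1mm}

Hence, with $C$ independent of $k$,
\begin{equation}\label{rec}
\rho_{k+1}\le C\big(\lambda^{s+\frac12}+\lambda\rho_k+\lambda^{-\frac12}\rho_k^2\big)\qquad\text{whenever }\rho_k\le\sqrt\lambda/24 .
\end{equation}
By \eqref{tik} and \eqref{rec}, $\rho_1\lesssim\lambda^{(s\wedge1)+1/2}$. Suppose $\rho_k\lesssim\lambda^{(s\wedge k)+1/2}$ for some $1\le k<\lceil s\rceil$. Both $(s\wedge k)+1$ and $2(s\wedge k)$ are at least $s\wedge(k+1)$, so \eqref{rec} gives $\rho_{k+1}\lesssim\lambda^{(s\wedge(k+1))+1/2}$. The condition in \eqref{rec} holds at each of these finitely many steps when $n$ is large. Thus $\rho_{\lceil s\rceil}\le C_*\lambda^{s+1/2}$, and we may assume $C_*\ge2C$. For large $n$ we have $C(\lambda+C_*\lambda^s)\le\frac12$ and $C_*\lambda^s\le\frac1{24}$. Then \eqref{rec} preserves the bound $\rho_k\le C_*\lambda^{s+1/2}$ for all later $k$, which proves \eqref{goal}.\qed

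\subsection{Proof of Theorem \ref{thm:gd}}\label{p:gd}
Let $v_t=\theta^{\rm GD}_t-\theta^*$ and $M_t=M(v_t)$. By \eqref{grad}, $v_t=u_t+w_t$, where
\[
u_{t+1}=(I-M_t)u_t,\quad u_0=-\theta^*,\qquad w_{t+1}=(I-M_t)w_t-\xi,\quad w_0=0 .
\]
Since $0\preceq M_t\preceq I$, we have $\|u_t\|\le\|\theta^*\|\le R$. Note also that $\lambda T\le2$ and $\lambda\le3/(t+1)$ for $t\le T$.\vspace{1mm}

\noindent\textbf{Step-1: the iterates stay bounded.} Put $K=\exp(R+1)$ and $\epsilon=\|\hH_\lambda^{-1/2}\xi\|$. Let $t<T$ and suppose $\|w_k\|\le1$ for all $k\le t$. By Lemma~\ref{lem:sc}(a),
\begin{equation}\label{comp}
K^{-1}\hH\preceq M_k\preceq K\hH
\end{equation}
for these $k$. The vector $w'=(I-M_k)w_k$ then satisfies
\[
\|w'\|^2\le\|w_k\|^2-\|M_k^{1/2}w_k\|^2,\qquad|w'|_\lambda^2\le K\|M_k^{1/2}w_k\|^2+\lambda\|w_k\|^2 .
\]
Using $2|\ip{w'}{\xi}|\le K\epsilon^2+K^{-1}|w'|_\lambda^2$ and $\|\xi\|^2\le2\epsilon^2$, we get
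\[
\|w_{k+1}\|^2\le(1+\lambda)\|w_k\|^2+(K+2)\epsilon^2 .
\]
Hence $\|w_{t+1}\|^2\le T(1+\lambda)^T(K+2)\epsilon^2\lesssim\lambda^{2s}$, which is at most $1$ for large $n$. By induction, $\|w_t\|\le1$, $\|w_t\|\lesssim\lambda^s$ and \eqref{comp} hold for all indices up to $T$.\vspace{1mm}

\noindent\textbf{Step-2: a crude polynomial decay.} Fix $t\le T$. Let $\kappa=1/(2+4K)$ and $\tau=(t+1)^{-2\kappa}$, so that $\tau\ge\lambda/3$. Split $\theta^*=\hH_\lambda^sh_s$ according to whether the spectrum of $\hH$ is at least $\tau$ or below $\tau$. Since $s\le\frac12$, this gives
\[
\theta^*=\hH^{1/2}a+a',\qquad\|a\|\lesssim\tau^{s-\frac12},\qquad\|a'\|\lesssim\tau^s .
\]
By \eqref{comp} and Lemma~\ref{lem:decay}, $\|u_t\|\le\tau^{1/2}\|a\|+\|a'\|\lesssim\tau^s$. Together with Step-1, this shows that
\begin{equation}\label{crude}
\|v_t\|\lesssim(t+1)^{-\kappa'}\qquad(t\le T),\qquad\kappa':=2\kappa s>0 .
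\end{equation}

\noindent\textbf{Step-3: the sharp decay.} By the second form of \eqref{grad},
\[
v_t=-(I-\hH)^t\theta^*-\sum_{k<t}(I-\hH)^k\xi-\sum_{k<t}(I-\hH)^{t-1-k}W(v_k).
\]
For $x,p\in[0,1]$ and $j\le T$,
\[
(x+\lambda)^p(1-x)^j\le\Big(\frac4{j+1}\Big)^p,\qquad(x+\lambda)\sum_{k<j}(1-x)^k\le3 .
\]
Take $p=s+\frac12\le1$. By Lemma~\ref{lem:sc}(b) and \eqref{crude}, $W(v_k)=\hH^{1/2}a_k$ with $\|a_k\|\lesssim(k+1)^{-\kappa'}|v_k|_\lambda$. Using \eqref{basic} for the first two terms, we obtain
\[
|v_t|_\lambda\lesssim(t+1)^{-p}+\sum_{k<t}\frac{(k+1)^{-\kappa'}}{t-k}\,|v_k|_\lambda .
\]
Set $m_t=(t+1)^p|v_t|_\lambda$. Since $\big(\frac{t+1}{k+1}\big)^p\le\frac{t+1}{k+1}$ for $k<t$,
\begin{equation}\label{gron}
m_t\le C+C\sum_{k<t}\Big(\frac1{k+1}+\frac1{t-k}\Big)(k+1)^{-\kappa'}m_k\qquad(t\le T).
\end{equation}
For $t>k_0$, separating the indices with $t-k\ge k+1$ from the others gives
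\[
\sum_{k_0\le k<t}\Big(\frac1{k+1}+\frac1{t-k}\Big)(k+1)^{-\kappa'}\le2\sum_{k\ge k_0}(k+1)^{-1-\kappa'}+(t/2)^{-\kappa'}(1+\log t).
\]
Choose a constant $k_0$ for which the right side is at most $1/(2C)$ for all $t>k_0$. The terms with $k<k_0$ contribute a constant to \eqref{gron}, because $|v_k|_\lambda\le\sqrt2(R+1)$. Therefore $\max_{t\le T}m_t\le C'+\frac12\max_{t\le T}m_t$. It follows that $|v_T|_\lambda\lesssim T^{-p}\le\lambda^{s+1/2}$.\qed

\subsection{Proof of Theorem \ref{thm:it}}\label{p:it}
Let $v_k=\theta^{\rm IT}_k-\theta^*$. We have $\|\hH_\lambda^{-1/2}(\lambda v_{k-1}-\xi)\|\le|v_{k-1}|_\lambda+C\lambda^{s+1/2}$. Starting from \eqref{tik} and applying Lemma~\ref{lem:prox} repeatedly, we get
\[
|v_k|_\lambda\lesssim\lambda^{(s\wedge\frac12)+\frac12}\qquad(1\le k\le m).
\]
This is \eqref{goal} when $s\le\frac12$. Let now $\frac12<s\le\frac32$, so that $|v_k|_\lambda\lesssim\lambda$ and $\|v_k\|\lesssim\sqrt\lambda$. The first-order condition of \eqref{it} reads $\hH_\lambda v_k=\lambda v_{k-1}-\xi-W(v_k)$. With $U=\lambda\hH_\lambda^{-1}$, it follows that
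\[
v_k+U^k\theta^*=-\sum_{j=1}^kU^{k-j}\hH_\lambda^{-1}\big(\xi+W(v_j)\big).
\]
By Lemma~\ref{lem:sc}(b) and \eqref{basic},
\begin{equation}\label{itrec}
|v_k+U^k\theta^*|_\lambda\lesssim\lambda^{s+\frac12}+\lambda\max_{1\le j\le m}\|v_j\|\qquad(1\le k\le m).
\end{equation}
Also $\|U^k\theta^*\|\le\|U\theta^*\|\lesssim\lambda^{s\wedge1}$ by \eqref{basic}. Inserting $\|v_j\|\lesssim\sqrt\lambda$ in \eqref{itrec} therefore gives $\|v_k\|\lesssim\lambda^{s\wedge1}$. With this improved bound, the right side of \eqref{itrec} is $\lesssim\lambda^{s+1/2}$, since $(s\wedge1)+1\ge s+\frac12$. Finally, $|U^m\theta^*|_\lambda\lesssim\lambda^{s+1/2}$ by Lemma~\ref{lem:filter}(b) with $G=\hH$ and $r(x)=(\lambda/(x+\lambda))^m$.\qed

\subsection{Proof of Theorem \ref{thm:minimax}}\label{p:minimax}
In a well-specified logistic model, $\cE(\theta)$ is the expected Kullback--Leibler divergence between the true and the fitted Bernoulli laws. If $|\ip{X}{\theta^*}|\le5$ almost surely, Pinsker's inequality gives
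\begin{equation}\label{pinsker}
\cE(\theta)\ge2\,\E\big(\psi(\ip{X}{\theta})-\psi(\ip{X}{\theta^*})\big)^2\ge2\psi'(6)^2\,\E\big[1\wedge\ip{X}{\theta-\theta^*}^2\big].
\end{equation}
Let $(\phi_j)$ be orthonormal, and let $X=\phi_j$ with probability $p_j\propto j^{-b}$. Put $J=\lceil n^{1/(1+b+2sb)}\rceil$. For $a\in(0,1]$ and $\omega$ in the subset of $\{0,1\}^J$ given by Lemma~\ref{lem:fano}(a), define
\[
\theta_\omega=aJ^{-sb-\frac12}\sum_{j=1}^J\omega_j\phi_{J+j}.
\]
When $\theta^*=\theta_\omega$, the Hessian is diagonal with entries of order $j^{-b}$. Thus $\|H^{-s}\theta_\omega\|\lesssim1$ and the model belongs to $\mathcal P(s,b)$. Since $\psi'\le\frac14$, the divergence of the law of the sample under $\theta_\omega$ from that under $0$ is at most
\[
\frac n8\sum_jp_j\ip{\theta_\omega}{\phi_j}^2\lesssim a^2nJ^{-b-2sb}\le a^2J .
\]
The function $\mathsf d(\theta,\theta')=(\E[1\wedge\ip{X}{\theta-\theta'}^2])^{1/2}$ is a semi-distance, and for $\omega\ne\omega'$,
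\[
\mathsf d(\theta_\omega,\theta_{\omega'})^2\gtrsim a^2J^{-b-2sb},\qquad\|\theta_\omega-\theta_{\omega'}\|^2\gtrsim a^2J^{-2sb}.
\]
The result follows from Lemma~\ref{lem:fano}(b) and \eqref{pinsker} on taking $a$ small in terms of $\delta$.\qed

\subsection{Proof of Theorems \ref{thm:gdlow} and \ref{thm:itlow}}\label{p:sat}
We prove the two theorems together. Put $d=2$ for $\mathcal G_n$ and $d=4$ for $\mathcal I_n$. All constants here depend only on $b$.\vspace{1mm}

\noindent\textbf{Step-1: the family $\mathcal F_b$.} Let $\phi_0,\phi_1,\dots,\chi_1,\chi_2,\dots$ be orthonormal. Put
\[
\gamma=\log4,\qquad(c_1,c_2,c_3)=10^{-4}(2728,\,-4913,\,2366),\qquad\varrho=\frac{1+b}2\in(1,b).
\]
For a probability vector $(\pi_l)_{l\ge1}$, let
\[
X=\begin{cases}
x_{l,u}:=\frac u4\phi_0+2^{-l/2}c_u\chi_l&\text{with probability }\pi_l/6,\quad l\ge1,\ u\in\{1,2,3\},\\[1mm]
j^{(\varrho-b)/2}\phi_j&\text{with probability }p_j:=j^{-\varrho}/(2\zeta(\varrho)),\quad j\ge1,
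\end{cases}
\]
where $\zeta$ is the Riemann zeta function. Let $Y$ follow the logistic model with $\theta^*=4\gamma\phi_0$. The family $\mathcal F_b$ consists of these distributions.

Clearly $\|X\|\le1$ and $|\ip{X}{\theta^*}|\le3\gamma<5$. By the two identities in Lemma~\ref{lem:F}, both $H$ and $\E[X\otimes X]$ are diagonal in the given system. Their eigenvalues are positive constants independent of $(\pi_l)$ on $\phi_0$, are of order $j^{-b}$ on $\phi_j$, and are at most $2^{-l}$ on $\chi_l$. This gives the properties of $\mathcal F_b$ stated in Section~\ref{sec:lower}.

Let $\mu_l=\pi_l2^{-l}/6$. We select an index $l=l_n$ such that $\pi:=\pi_l$ and $\mu:=\mu_l$ satisfy
\begin{equation}\label{mu}
\mu\asymp(n\pi)^{-\frac b{db+1}},\qquad\pi\gtrsim(\log n)^{-2}.
\end{equation}
For part (a), take $(\pi_l)$ to be the point mass at an index with $2^{-l}\asymp n^{-b/(db+1)}$, so that $\pi=1$. For part (b), take $\pi_l=1/(l(l+1))$. Consecutive terms of the sequence $\mu_l(n\pi_l)^{b/(db+1)}$ then have ratios in $[\frac1{18},\frac12]$. The first $l$ at which this sequence is at most $1$ is $O(\log n)$ and satisfies \eqref{mu}. In both cases it suffices to prove that
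\begin{equation}\label{target}
\cE(\theta)\gtrsim\pi\mu^d\wedge\frac{\mu^{-1/b}}n,
\end{equation}
because by \eqref{mu} both terms are of order $\pi^{1/(db+1)}n^{-db/(db+1)}$. Put $\epsilon_n=n^{-1/2}\log n$. As $\mu^{d/2}\gtrsim n^{-db/(2db+2)}$, we have
\begin{equation}\label{small}
\epsilon_n/\pi=o(\mu^{d/2}).
\end{equation}

\noindent\textbf{Step-2: a good event.} For $j\ge1$, let $N_j$ be the number of $X_i$ proportional to $\phi_j$, and let $w_j$ be the mean of $Y_i-\frac12$ over those observations. With probability tending to one, the following statements hold.
\begin{enumerate}
\item[(E1)] $\|\xi\|\le\epsilon_n$. For $u=1,2,3$, the empirical frequencies $\hat p_u$ of $\{X=x_{l,u}\}$ and $\hat q_u$ of $\{X=x_{l,u},Y=1\}$ are within $\epsilon_n$ of $\pi/6$ and $\pi\psi(u\gamma)/6$, respectively.
\item[(E2)] $np_j/2\le N_j\le2np_j$ for all $j\le4n^{1/b}$.
\item[(E3)] For every power of two $J\in[(4\mu)^{-1/b},2n^{1/b}]$, at least $J/8$ indices $j\in(J,2J]$ satisfy $|w_j|\ge1/(4\sqrt{N_j})$.
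\end{enumerate}
Indeed, (E1) follows from Chebyshev's inequality. Statement (E2) follows from Chernoff's bound, since $np_j\gtrsim n^{1-\varrho/b}$ in that range. Given covariates satisfying (E2), the variables $2N_jw_j$ are independent Rademacher sums. By the Paley--Zygmund inequality, each index satisfies the bound in (E3) with probability at least $3/16$. By Hoeffding's inequality, (E3) then fails for a given $J$ with probability at most $e^{-J/128}$. The sum of these probabilities tends to zero because $\mu\to0$.

From now on we assume (E1)--(E3) and take $n$ large. Every point of $\mathcal G_n$ or $\mathcal I_n$ is the last term $\theta_T$ of a sequence
\begin{equation}\label{weights}
\theta_t=-\sum_{k\le t}\eta_{t,k}\nabla\hL(\theta_k),\qquad0\le\eta_{t,k}\le\eta_{t+1,k},\qquad\theta_0=0 .
\end{equation}
For $\mathcal G_n$ we have $\eta_{t,t}=0$. For $\mathcal I_n$ we have $\eta_{t,0}=0$ and $\eta_{t,k}=1/\lambda$ for $1\le k\le t$. Let $S=\sum_k\eta_{T,k}$. Note that $\|\nabla\hL\|\le1$ everywhere.\vspace{1mm}

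\noindent\textbf{Step-3: the case $S\le1/(4\mu)$.} Define
\[
\alpha(\theta)=\tfrac14\ip{\theta}{\phi_0},\qquad y(\theta)=-2^{-l/2}\ip{\theta}{\chi_l},\qquad
F(\alpha)=\sum_{u=1}^3c_u\big(\psi(u\alpha)-\psi(u\gamma)\big),
\]
and write $\alpha_t$ and $y_t$ for the values at $\theta_t$. Then $\ip{x_{l,u}}{\theta}=u\alpha-c_uy$. Since $\sum_uuc_u=0$, inequality \eqref{pinsker} gives
\begin{equation}\label{block}
\cE(\theta_T)\gtrsim\pi\Big(1\wedge\big((\alpha_T-\gamma)^2+y_T^2\big)\Big).
\end{equation}
We may thus assume that $|\alpha_T-\gamma|<\gamma/2$, for otherwise \eqref{target} holds. Next,
\[
2^{-l/2}\ip{\nabla\hL(\theta)}{\chi_l}=2^{-l}\sum_uc_u\big(\hat p_u\psi(u\alpha-c_uy)-\hat q_u\big).
\]
By (E1), $\psi'\le\frac14$, $\sum c_u^2\le1$ and $\sum|c_u|\le\frac32$, this differs from $\mu F(\alpha)$ by at most $\mu(|y|+\epsilon')$, where $\epsilon'=18\epsilon_n/\pi$.

Put $\Gamma_t=\sum_k\eta_{t,k}F(\alpha_k)$ and $\bar y=\max_{t\le T}|y_t|$. The function $F$ is nonnegative by Lemma~\ref{lem:F}, so $0\le\Gamma_t\le\Gamma_T$. From \eqref{weights} and $\mu S\le\frac14$,
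\[
|y_t-\mu\Gamma_t|\le\tfrac14(\bar y+\epsilon')\qquad(t\le T).
\]
This implies $\bar y\le\frac43\mu\Gamma_T+\frac13\epsilon'$, and hence $y_T\ge\frac23\mu\Gamma_T-\frac13\epsilon'$. We claim that
\begin{equation}\label{claim}
\Gamma_T\gtrsim\mu^{\frac d2-1}.
\end{equation}
Given the claim, \eqref{small} yields $y_T\gtrsim\mu^{d/2}$, and \eqref{block} yields \eqref{target}.

To prove \eqref{claim}, let $t\ge1$ be the first index with $|\alpha_t-\gamma|<\gamma/2$. Lemma~\ref{lem:F} gives $F(\alpha_k)\gtrsim1$ for $k<t$. Also $\gamma/2<\alpha_t\le\frac14\sum_k\eta_{t,k}$.\vspace{1mm}

\textit{Case-1: $\theta_T\in\mathcal G_n$.} Here $\sum_{k<t}\eta_{t,k}>2\gamma$, so $\Gamma_T\ge\Gamma_t\gtrsim1$.\vspace{1mm}

\textit{Case-2: $\theta_T\in\mathcal I_n$ and $\lambda\ge1$.} Here $(t-1)/\lambda>2\gamma-1>1$, so again $\Gamma_T\gtrsim1\ge\mu$.\vspace{1mm}

\textit{Case-3: $\theta_T\in\mathcal I_n$ and $\lambda<1$.} Since $1/\lambda\le S$, we have $\lambda\ge4\mu$. Put $B=\|\theta^*\|=4\gamma$ and $r=\|\theta_1\|$. By \eqref{small}, $\epsilon_n\le\lambda^2B/24$. Compare the Tikhonov objective at its minimizer $\theta_1$ with its value at $(1-\lambda)\theta^*$. As $\hL$ is convex with Hessian at most $\frac14I$, and $\|\xi\|\le\epsilon_n$,
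\[
-\epsilon_n(r+B)+\frac\lambda2r^2\le\lambda B\epsilon_n+\frac{\lambda^2B^2}8+\frac\lambda2(1-\lambda)^2B^2 .
\]
Using $(1-\lambda)^2\le1-\lambda$ and rearranging, we get
\[
(r-B)\Big(\frac\lambda2(r+B)-\epsilon_n\Big)\le3B\epsilon_n-\frac38\lambda^2B^2\le-\frac14\lambda^2B^2 .
\]
The second factor on the left is positive. Hence $r<B$, that factor is at most $\lambda B$, and $B-r\ge\lambda B/4$. Since $4\alpha_1\le r$, we obtain $\gamma-\alpha_1\ge\lambda\gamma/4$. Lemma~\ref{lem:F} now gives $\Gamma_T\ge F(\alpha_1)/\lambda\gtrsim\lambda\ge4\mu$. This proves \eqref{claim}.\vspace{1mm}

\noindent\textbf{Step-4: the case $S>1/(4\mu)$.} Let $S'=S\wedge n$, so that $1\le1/(4\mu)\le S'\le n$. Let $J$ be the smallest power of two with $J^b\ge S'$. It lies in the range of (E3). Fix an index $j\in(J,2J]$ that satisfies the bound in (E3), and put
\[
z_t=j^{(\varrho-b)/2}\ip{\theta_t}{\phi_j},\qquad\tau=j^{\varrho-b}N_j/n,\qquad f(z)=w_j-\psi(z)+\tfrac12 .
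\]
By (E2), $1\lesssim S'\tau\le1$. By \eqref{weights}, $z_t=\tau\sum_k\eta_{t,k}f(z_k)$. The function $f$ is decreasing and $\frac14$-Lipschitz, with $f(0)=w_j$. We show that $|z_T|\gtrsim|w_j|$. By symmetry, assume $w_j>0$.\vspace{1mm}

\textit{Case-1: $S\le n$.} Here $S\tau\le1$. The maximum $\bar z=\max_{t\le T}|z_t|$ satisfies $\bar z\le S\tau w_j+\bar z/4$. Therefore $z_T\ge S\tau w_j-\bar z/4\ge\frac23S\tau w_j\gtrsim w_j$.\vspace{1mm}

\textit{Case-2: $S>n$.} Now $S'=n$, and the sequence is either \eqref{gd} with steps at most $n$, or \eqref{it}. In both cases $f(z_k)\ge0$ for all $k$, by induction. For \eqref{gd}, we have $\eta_k\tau\le1$, so $f(z_{k+1})\ge(1-\eta_k\tau/4)f(z_k)\ge0$. For \eqref{it}, we have $z_k=z_{k-1}+\tau f(z_k)/\lambda$. If $f(z_k)$ were negative, then $z_k<z_{k-1}$ and $f(z_k)\ge f(z_{k-1})\ge0$, a contradiction. Hence $z_k$ is nondecreasing, and
\[
z_T\ge S\tau f(z_T)\ge S\tau(w_j-z_T/4),\qquad\text{so}\qquad z_T\ge\frac{S\tau}{1+S\tau/4}\,w_j\gtrsim w_j .
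\]

In either case $1\wedge z_T^2\gtrsim1/N_j\ge1/(2np_j)$. There are at least $J/8$ such indices $j$, and $\ip{\phi_j}{\theta^*}=0$ for each of them. So \eqref{pinsker} gives $\cE(\theta_T)\gtrsim J/n\gtrsim\mu^{-1/b}/n$. This establishes \eqref{target} in the remaining case and completes the proof.\qed

\appendix
\section{Supplementary Results}\label{sec:app}
We use the notation introduced at the start of Section~\ref{sec:proofs}. Lemmas~\ref{lem:sc} and \ref{lem:prox} are forms of the self-concordance estimates in \cite{Bach10,MOBR19}.

\begin{lemma}\label{lem:sc}
Under Assumptions~\ref{as:loss} and \ref{as:noise}, the following hold for all $v,v'\in\cH$.
\begin{enumerate}
\item[(a)] $(1+\|v\|)^{-1}\hH\preceq M(v)\preceq e^{\|v\|}\hH$.
\item[(b)] If $G$ is $\hH(\theta^*+v)$ or $M(v)$, then $(G-\hH)v'=\hH^{1/2}a$ for some $a$ with $\|a\|\le e^{\|v\|}\|v'\|\,\|\hH^{1/2}v\|$.
\item[(c)] $\cE(\theta^*+v)\le\frac12e^{\|v\|}\|H^{1/2}v\|^2$.
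\end{enumerate}
\end{lemma}
\begin{proof}
By Gronwall's inequality, $e^{-|t|}\ell''(y,z)\le\ell''(y,z+t)\le e^{|t|}\ell''(y,z)$. Part (a) follows from this and $\int_0^1e^{-\tau t}d\tau\ge1/(1+t)$ for $t\ge0$. Part (c) follows from Taylor's formula and $\nabla L(\theta^*)=0$.

For (b), put $\omega_i=\ell''(Y_i,\ip{X_i}{\theta^*})$. Then $(G-\hH)v'=\frac1n\sum_i\omega_ie_iX_i$ for some numbers $e_i$ with $|e_i|\le e^{\|v\|}|\ip{X_i}{v}|\,\|v'\|$. By the Cauchy--Schwarz inequality, for every $u\in\cH$,
\[
|\ip{u}{(G-\hH)v'}|\le e^{\|v\|}\|v'\|\,\|\hH^{1/2}v\|\,\|\hH^{1/2}u\|.
\]
As $\hH$ has finite rank, this is equivalent to the assertion.
\end{proof}

\begin{lemma}\label{lem:conc}
Under Assumptions~\ref{as:loss}, \ref{as:noise} and \ref{as:cap}, and with $\lambda$ as in \eqref{lambda}, with probability at least $1-\delta$,
\[
\|H_\lambda^{-1/2}\xi\|^2+\|H_\lambda^{-1/2}(\hH-H)\|^2\le\delta^{-1}(1+\sigma^2)Q\,\lambda^{2s+1}.
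\]
\end{lemma}
\begin{proof}
Both $\xi$ and $\hH-H$ are averages of centered i.i.d.\ terms. Assumption~\ref{as:noise} gives $\E\|H_\lambda^{-1/2}\xi\|^2\le\sigma^2\cN(\lambda)/n$. Since $\ell''\le1$ and $\|X\|\le1$, the Hilbert--Schmidt norm satisfies
\[
\E\|H_\lambda^{-1/2}(\hH-H)\|_{\rm HS}^2\le\frac1n\E\big[\ell''(Y,\ip{X}{\theta^*})\|H_\lambda^{-1/2}X\|^2\big]=\frac{\cN(\lambda)}n .
\]
Now apply Markov's inequality, Assumption~\ref{as:cap} and \eqref{lambda}.
\end{proof}

The next lemma is a deterministic form of the argument in \cite[Lemmas A.3 and A.6]{GSS24}. The factor $\lambda$ in front of $\Delta$ is what makes \eqref{rec} a contraction.

\begin{lemma}\label{lem:filter}
Let $0\preceq G,H\preceq I$ and $0<\lambda\le1$. Suppose that $\Delta:=\|H_\lambda^{-1/2}(G-H)\|\le\sqrt\lambda/2$.
\begin{enumerate}
\item[(a)] For $0\le p\le1$, we have $\|G_\lambda^{-p}H_\lambda^p\|\le2$ and $\|H_\lambda^{-p}G_\lambda^p\|\le2$.
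\item[(b)] Let $s>0$, and let $r$ satisfy $(x+\lambda)^{\nu}|r(x)|\le A\lambda^{\nu}$ on $[0,1]$ for some $\nu\ge s+\frac12$. Then
\[
\|G_\lambda^{1/2}r(G)H^s\|\le2A\big(\lambda^{s+\frac12}+s2^s\lambda\Delta\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $H_\lambda^{-1}G_\lambda=I+H_\lambda^{-1}(G-H)$, and the last term has norm at most $\frac12$. So this operator and its inverse have norm at most $2$. The claim follows from the inequality $\|B_1^pB_2^p\|\le\|B_1B_2\|^p$, valid for bounded positive $B_1,B_2$ and $0\le p\le1$ \cite[Lemma 5.1]{Cordes}.

(b) Since $x+\lambda\ge\lambda$, we have $\|G_\lambda^pr(G)\|\le A\lambda^p$ for $0\le p\le\nu$. Since $\|H_\lambda^{-s}H^s\|\le1$, we may replace $H^s$ by $H_\lambda^s$. With $k=\lfloor s\rfloor$, telescoping gives
\[
H_\lambda^s=G_\lambda^kH_\lambda^{s-k}+\sum_{i=0}^{k-1}G_\lambda^i(H-G)H_\lambda^{s-1-i}.
\]
Multiply on the left by $G_\lambda^{1/2}r(G)$. The first term then has norm at most
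\[\|G_\lambda^{s+1/2}r(G)\|\,\|G_\lambda^{-(s-k)}H_\lambda^{s-k}\|\le2A\lambda^{s+1/2}.\]
The $i$-th summand has norm at most
\[
\|G_\lambda^{i+1}r(G)\|\,\|G_\lambda^{-1/2}H_\lambda^{1/2}\|\,\Delta\,\|H_\lambda^{s-1-i}\|\le2^{s+1}A\lambda\Delta .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:prox}
Let Assumption~\ref{as:loss} hold. Let $\theta^*+v$ minimize $\hL(\theta)+\frac\lambda2\|\theta-\theta'\|^2$, and put $D=\|\hH_\lambda^{-1/2}(\lambda(\theta'-\theta^*)-\xi)\|$. If $D\le\sqrt\lambda/2$, then $|v|_\lambda\le2D$.
\end{lemma}
\begin{proof}
The first-order condition is $(M(v)+\lambda I)v=\lambda(\theta'-\theta^*)-\xi$. Taking the inner product with $v$ and using Lemma~\ref{lem:sc}(a), we get $|v|_\lambda^2\le(1+\|v\|)D|v|_\lambda$. Hence $|v|_\lambda\le D+D\lambda^{-1/2}|v|_\lambda\le D+\frac12|v|_\lambda$.
\end{proof}

The operators in the following lemma are not assumed to commute.

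\begin{lemma}\label{lem:decay}
Let $K\ge1$ and $0\preceq G\preceq I$. Suppose that $0\preceq M_k\preceq I$ and $K^{-1}G\preceq M_k\preceq KG$ for all $k<t$. Then
\[
\|(I-M_{t-1})\cdots(I-M_0)G^{1/2}\|\le(t+1)^{-\frac1{2+4K}} .
\]
\end{lemma}
\begin{proof}
Let $x_0=G^{1/2}a$ with $\|a\|\le1$, and $x_{k+1}=(I-M_k)x_k$. Define
\[
q_k=\|x_k\|^2,\qquad p_k=\|M_k^{1/2}x_k\|,\qquad V_k=1+\sqrt K\sum_{j<k}p_j .
\]
Then $q_0\le1$ and $q_{k+1}\le q_k-p_k^2$. We may assume $q_t>0$. From $x_k=G^{1/2}a-\sum_{j<k}M_jx_j$, we get $|\ip{x_k}{u}|\le V_k\|G^{1/2}u\|$ for every $u$. The choice $u=x_k$ gives
\begin{equation}\label{interp}
q_k\le\sqrt K\,V_kp_k .
\end{equation}
Consequently,
\[
q_{k+1}\le q_k\exp\Big(-\frac{p_k}{\sqrt KV_k}\Big),\qquad V_{k+1}\le V_k\exp\Big(\frac{\sqrt Kp_k}{V_k}\Big).
\]
So $q_k^KV_k$ is nonincreasing, and $V_k\le q_k^{-K}$. Substituting this in \eqref{interp} yields $q_k-q_{k+1}\ge p_k^2\ge q_k^{2+2K}/K$. By convexity of $q\mapsto q^{-(1+2K)}$,
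\[
q_{k+1}^{-(1+2K)}\ge q_k^{-(1+2K)}+\frac{1+2K}K\ge q_k^{-(1+2K)}+1 .
\]
Therefore $q_t\le(t+1)^{-1/(1+2K)}$.
\end{proof}

\begin{lemma}\label{lem:F}
Let $\gamma$, $(c_u)$ and $F$ be as in Section~\ref{p:sat}. Then $\sum_uuc_u=0$ and $\sum_uuc_u\psi'(u\gamma)=0$. Moreover, $F(\alpha)\ge c\,(1\wedge(\alpha-\gamma)^2)$ for all $\alpha\in\mathbb R$, with an absolute constant $c>0$.
\end{lemma}
\begin{proof}
For $u=1,2,3$, the values of $\psi(u\gamma)$ are $\frac45,\frac{16}{17},\frac{64}{65}$, and those of $\psi'(u\gamma)$ are $\frac4{25},\frac{16}{289},\frac{64}{4225}$. After multiplication by $10^4$, the two sums are $2728-9826+7098=0$ and $436.48-544+107.52=0$. With $x=e^\alpha$,
\begin{align*}
10^4F(\alpha)&=\frac{2728x}{1+x}-\frac{4913x^2}{1+x^2}+\frac{2366x^3}{1+x^3}+112\\
&=\frac{(x-4)^2\big(x(293x^2-384x+174)+7\big)}{(1+x^2)(1+x^3)} .
\end{align*}
The quadratic $293x^2-384x+174$ has negative discriminant. Hence $F$ is positive except for a zero of order exactly two at $\alpha=\gamma$. The limits of $10^4F$ at $-\infty$ and $+\infty$ are $112$ and $293$. The lower bound follows by continuity.
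\end{proof}

\begin{lemma}[{\cite[Lemma 2.9 and Theorem 2.5]{Tsy09}}]\label{lem:fano}
\leavevmode
\begin{enumerate}
\item[(a)] For $J\ge8$, there are $\omega^{(0)}=0,\omega^{(1)},\dots,\omega^{(N)}\in\{0,1\}^J$ with $N\ge2^{J/8}$ and pairwise Hamming distances at least $J/8$.
\item[(b)] Let $N\ge2$, and let $\theta_0,\dots,\theta_N$ be at pairwise semi-distance $\mathsf d$ at least $2r>0$. Suppose that their laws satisfy $\frac1N\sum_{j=1}^N{\rm KL}(P_j,P_0)\le u\log N$ for some $0<u<\frac18$. Then
\[
\inf_{\hat\theta}\max_jP_j\{\mathsf d(\hat\theta,\theta_j)\ge r\}\ge\frac{\sqrt N}{1+\sqrt N}\Big(1-2u-\sqrt{\frac{2u}{\log N}}\Big).
\]
\end{enumerate}
\end{lemma}

\end{document}
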